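\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\pB}{\mathcal B}
\newcommand{\pK}{\mathcal K}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\VCD}{\mathcal{VCD}}

\begin{document}

\title{Recovering a virtual braid from its curve diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Artin, a classical braid is determined by its curve diagram. Chterental extended this to virtual braids, by showing that the virtual braid group $\VB_n$ acts faithfully on a set $\VCD_n$ of virtual curve diagrams.

We give a short proof of Chterental's theorem. The earlier proofs simplify a diagram one braid generator at a time, and have to determine which generators do so and how they interact. We cancel one pair of points at a time instead. All possible cancellations can be displayed at once, and they commute. A single induction then gives an equivariant map $\VCD_n\to\VB_n$.
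\end{abstract}

\maketitle

\section{Introduction}

Virtual braids are the braids of Kauffman's virtual knot theory \cite{Ka}. Those on $n$ strands form a group $\VB_n$. Its word problem was solved by Godelle and Paris \cite{GP}, and later more simply in \cite{BCP}, in both cases through Artin groups. Chterental \cite{C1} took a different route. He defined an action of $\VB_n$ on a set $\VCD_n$ of virtual curve diagrams, and proved that $\beta\mapsto\beta\cdot I_n$ is injective, where $I_n$ is the trivial diagram.

Our purpose is to give a short proof of that theorem. We begin with the classical case, which is the only result that the proof quotes.

\subsection{Classical braids and their curve diagrams}

Let $H=\mathbb R\times[0,\infty)$. Call its boundary the \textbf{floor}, and call $\mathbb R\times\{1\}$ the \textbf{upper line}. Mark $n$ punctures on the upper line, numbered from left to right. A \textbf{tether} is a simple arc from a puncture to the floor whose interior misses the floor and the punctures. In an isotopy, endpoints may slide along the floor and punctures may slide along the upper line.

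The braid group $\pB_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$.

\begin{theorem}[\cite{A}; see {\cite[\S 2.3 and \S 9.1]{FM}}]\label{artin}
Send $\sigma_i$ to the half twist that carries puncture $i$ over puncture $i+1$. This identifies $\pB_n$ with the group of compactly supported mapping classes of the punctured half plane that fix the floor. This group acts freely and transitively on the isotopy classes of systems of $n$ disjoint tethers.
\end{theorem}

\subsection{Virtual braids and the idea of the proof}

Let $S_n$ be the symmetric group and $\tau_i=(i\ \,i+1)$. Products act from right to left. The group $\VB_n$ is the quotient of $\pB_n*S_n$ by the mixed relations $\tau_j\sigma_i=\sigma_i\tau_j$ for $|i-j|>1$ and $\tau_i\tau_{i+1}\sigma_i=\sigma_{i+1}\tau_i\tau_{i+1}$. We use the same letter for a braid or permutation and its image in $\VB_n$. The mixed relations are special cases of the familiar detour rule
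\begin{equation}\label{detour}
\pi\sigma_i=\sigma_{\pi(i)}\pi\qquad\text{for $\pi\in S_n$ with $\pi(i+1)=\pi(i)+1$.}
\end{equation}
They also imply it, because such a $\pi$ is a product of steps that either move the pair past a neighbouring letter or exchange two other neighbouring letters.

We know of two earlier proofs of Chterental's theorem. The original one assigns a complexity to simplified diagrams. By inspecting configurations of arcs, it shows that each $\sigma_i^{\pm1}$ performs or undoes a reduction, and that any two reductions become visible after a common permutation \cite[Propositions 4.5 and 4.9]{C1}. It concludes with Artin's theorem and the diamond lemma. Bar-Natan, Dancso and van der Veen \cite{BDV} recast the diagrams as ``over then under'' tangles and gave an independent proof in a similar spirit. Theirs does not need Artin's theorem. It rests on a Division Lemma, which decides when a generator lowers the crossing number, and again on the diamond lemma.

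The proof below never asks whether a generator simplifies a diagram. We draw a diagram in $H$, with all its virtual crossings below the floor, and count only the points where it meets the floor. Classical braids do not change this number, and neither does rearranging separate parts of the drawing. For these two operations there is an explicit equivariant function with values in $\VB_n$. It remains to correct that function so that it is unchanged when two neighbouring points on the floor cancel. This can be done because such cancellations commute.

Several ingredients are borrowed. The plan of extracting a braid by a confluent reduction is common to \cite{C1} and \cite{BDV}, and the induction is modelled on Newman's \cite{N}. Our $t(D)$ is a version of Chterental's top braid \cite[Proposition 3.2]{C1}, and Lemma \ref{order} plays the part of his Proposition 4.9. We prove that the action is free, which is also noted in \cite[Remark 4.13]{C1} and \cite[\S 4]{BDV}. What is new is the choice of reduction, which removes the analysis of generators.

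Section \ref{diagrams} defines the diagrams and the way we draw them. Section \ref{action} defines the action and proves that it is well defined. Section \ref{inj} proves the theorem. Section \ref{word} works an example and deduces the solution of the word problem. No result of \cite{C1} or \cite{BDV} is assumed. Numbered references to \cite{C1} follow its arXiv version.

\section{Virtual curve diagrams}\label{diagrams}

\subsection{Two definitions and an example}

Here is Chterental's definition.

\begin{definition}
A \textbf{virtual curve diagram}, or vcd, has $n$ ordered base points and a finite ordered set of upper points. These points are partitioned into $n$ sequences $a_0,a_1,\dots,a_r$ with $r\ge1$, called curves, in which $a_0$ is a base point and the others are upper points. The point $a_r$ is terminal. The pair $(a_0,a_1)$ is a base arc, and $(a_1,a_2),(a_2,a_3),\dots$ are alternately over arcs and under arcs. No two over arcs may have interlaced endpoints. In the trivial diagram $I_n$, the $k$th curve consists of the $k$th base point and the $k$th upper point.
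\end{definition}

We will work with drawings of these objects.

\begin{definition}
A \textbf{picture} consists of finitely many disjoint simple arcs in $H$, together with a pairing.
\begin{itemize}
\item The arcs are $n$ tethers and any number of \textbf{arches}. An arch misses the punctures and meets the floor exactly in its two endpoints. The endpoints of arcs on the floor are called \textbf{feet}.
\item The feet, together with $n$ ordered base points, are partitioned into pairs called \textbf{links}. We draw links below the floor, where they may cross.
\end{itemize}
The arcs and links must join up into exactly $n$ curves, each running from a base point to a puncture. In particular there are no closed curves. Isotopic pictures are regarded as equal.
\end{definition}

\begin{example}\label{ex}
Figure \ref{fig} is a picture of the vcd in \cite[Example 2.3]{C1}. Its links are $a_0a_1$, $b_0b_1$, $b_2b_3$, $c_0c_1$ and $c_2c_3$. Listing the feet in order and marking arches by parentheses, we write it as $c_3\,(b_1a_1b_2)\,(c_1b_3c_2)$.
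\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.95]
\draw[gray] (-.7,0)--(6.9,0) node[right,black]{\small floor};
\draw[gray,dashed] (-.7,1)--(6.9,1) node[right,black]{\small upper line};
\foreach \x in {0,2,5}{\draw[very thick] (\x,0)--(\x,1); \fill (\x,1) circle (3pt);}
\draw[very thick] (1,0)--(1,1) arc (180:0:1 and .6) -- (3,0);
\draw[very thick] (4,0)--(4,1) arc (180:0:1 and .6) -- (6,0);
\draw (1,-1.8)--(2,0);
\draw (2.5,-1.8)--(1,0);
\draw (4,-1.8)--(4,0);
\draw (3,0) arc (180:360:1 and .6);
\draw (0,0) arc (180:360:3 and 1.3);
\foreach \x/\l in {0/c_3,1/b_1,2/a_1,3/b_2,4/c_1,5/b_3,6/c_2}
  {\node[above right,inner sep=2pt] at (\x,0) {\small $\l$};}
\foreach \x/\l in {1/a_0,2.5/b_0,4/c_0}
  {\fill (\x,-1.8) circle (2pt); \node[below] at (\x,-1.8) {\small $\l$};}
\end{tikzpicture}
\caption{A picture with three tethers, two arches and five links.}\label{fig}
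\end{center}
\end{figure}

\subsection{Equivalence}

Suppose that an over or under arc of a vcd has adjacent endpoints. If it is the last arc of its curve, a \textbf{$T$-move} deletes the terminal point. Otherwise a \textbf{$B$-move} deletes both endpoints. The set $\VCD_n$ consists of the vcds modulo these moves and relabelling.

Pictures need only one move.

\begin{definition}
An arch or link $e$ of a picture $D$ is \textbf{cancellable} if its ends are neighbouring feet. The \textbf{cancellation} $D/e$ is obtained by pushing $e$ across the floor. So a link is replaced by a segment just above the floor, which merges two arcs, while an arch is erased and its two links are merged. Pictures are \textbf{equivalent} if they are related by cancellations and their inverses.
\end{definition}

A cancellable arch encloses no foot, hence no tether and no puncture. Every cancellation can therefore be carried out in a small disc meeting the floor. It lowers the number of feet by two.

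\begin{lemma}\label{dict}
Equivalence classes of pictures correspond bijectively to elements of $\VCD_n$.
\end{lemma}

\begin{proof}
Given a vcd $C$, put its upper points on the upper line, with the terminal points as punctures, and draw the over arcs disjointly above that line. Drop a vertical segment to the floor from each upper endpoint of an under or base arc, and use those arcs as links. This is a picture $P(C)$. A $T$- or $B$-move changes it by an isotopy and at most one cancellation.

Conversely, if a picture $D$ is transverse to the upper line, its intersections with that line form a vcd $C(D)$. During a generic isotopy $C(D)$ changes only at a tangency with the line. The change is a $T$-move if the tangency is at a puncture and a $B$-move otherwise. Cancellations near the floor do not affect $C(D)$.

Clearly $C(P(C))=C$. To pass from $D$ to $P(C(D))$, consider the pieces of $D$ between the floor and the upper line. Cancel those with both ends on the floor, innermost first. Then push those with both ends on the upper line through the floor, outermost first. The pieces that remain run from one line to the other and can be made vertical.
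\end{proof}

From now on we represent elements of $\VCD_n$ by pictures.

\section{The action on virtual curve diagrams}\label{action}

\subsection{Definition and well-definedness}

A braid $\beta\in\pB_n$ acts on pictures as a mapping class. It can be taken to be the identity near the floor. Hence $D$ and $\beta D$ have the same cancellable arches and links, and
\begin{equation}\label{commute}
(\beta D)/e=\beta(D/e).
\end{equation}

A \textbf{wall} of a picture is a vertical line in $H$ that misses all its arcs. A set of walls divides the picture into \textbf{slices}, some of which may have no punctures. A \textbf{shuffle} puts the slices in a new order by horizontal translations, with the links following their feet. It is a \textbf{$\pi$-shuffle} if it takes the puncture in position $k$ to position $\pi(k)$ for every $k$.

To define the action of $\pi\in S_n$, put the punctures at $(1,1),\dots,(n,1)$. Make $D$ transverse to the lines $W_k=\{x=k+\frac12\}$, $1\le k<n$, with no foot on them. To \textbf{cut} $D$ along $W_k$, push its intersection points with $W_k$ down that line and through the floor, lowest first. Each push is an inverse cancellation, and afterwards $W_k$ is a wall. Cutting along every $W_k$ leaves $n$ slices with one puncture each. Let $\pi\cdot D$ be their $\pi$-shuffle.

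Under Lemma \ref{dict}, these are Chterental's operations \cite[\S 3]{C1}, \cite[\S 4]{C2}. There $\sigma_i$ carries the $i$th terminal point over the next one, dragging the curves along, and $\tau_i$ breaks the over arcs and exchanges the pieces belonging to those two terminal points.

\begin{proposition}
These operations define a left action of $\VB_n$ on $\VCD_n$.
\end{proposition}

\begin{proof}
By \eqref{commute}, $\pB_n$ acts on $\VCD_n$.

Isotopies and cancellations inside one slice commute with shuffles. So for $S_n$ it suffices to show that equivalent pictures, once cut, are related by such internal moves. After an isotopy, a cancellation takes place away from the lines $W_k$, and it is then internal. A generic isotopy gives internal isotopies of the cut picture, except at two kinds of moments.
\begin{itemize}
\item A foot crosses $W_k$, creating one intersection point. The cut picture gains a cancellable arch, and cancelling it undoes the change.
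\item An arc becomes tangent to $W_k$, creating two intersection points. The cut picture gains a cancellable arch on one side of $W_k$. Cancelling it leaves a cancellable link on the other side, and cancelling that link undoes the change.
\end{itemize}
All these cancellations are internal, so $\pi\cdot D$ is well defined. A shuffle of a cut picture is already cut, so this is an action of $S_n$.

Finally, let $\pi(i+1)=\pi(i)+1$. Cut $D$ along every $W_k$ except $W_i$. The omitted cut is internal to the slice containing punctures $i$ and $i+1$, so $\pi$ acts by shuffling these $n-1$ slices. The half twist $\sigma_i$ is supported in that same slice, and the shuffle carries it to $\sigma_{\pi(i)}$. Thus the action respects \eqref{detour}.
\end{proof}

\subsection{Upright pictures and blocks}

Call a picture \textbf{upright} if it can be drawn with vertical tethers. By Theorem \ref{artin}, every picture factors uniquely as
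\[
D=t(D)\,\overline D,\qquad t(D)\in\pB_n,\quad \overline D\text{ upright}.
\]
Slitting $H$ along the tethers gives a half plane, in which disjoint arches are determined up to isotopy by their feet. So an upright picture is determined by the order of its feet and by which pairs form arches and links.

A \textbf{block} of an upright picture is either an outermost arch together with everything under it, or a tether that lies under no arch. That arch or tether is the \textbf{outer arc} of the block. Its feet are the first and last feet of the block, which coincide in the case of a tether. An upright picture can be drawn with a wall between any two consecutive blocks, and no wall passes through a block. So its shuffles are exactly the reorderings of its blocks.

Let $\pK(D)$ be the set of pictures obtained by reordering the blocks of $\overline D$. Let $\rho(D)\in S_n$ send $k$ to the position of the puncture at which the $k$th curve of $\overline D$ ends, and put
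\[
u(D)=t(D)\,\rho(D)\in\VB_n .
\]

\begin{lemma}\label{u}
\begin{enumerate}
\item If $\beta\in\pB_n$, then $u(\beta D)=\beta\,u(D)$ and $\pK(\beta D)=\pK(D)$.
\item If $D'$ is a $\pi$-shuffle of $D$, then $u(D')=\pi\,u(D)$ and $\pK(D')=\pK(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $t(\beta D)=\beta\,t(D)$ and $\overline{\beta D}=\overline D$.

For (2), apply Theorem \ref{artin} in each slice separately. This writes $t(D)$ as a word in those $\sigma_i^{\pm1}$ for which punctures $i$ and $i+1$ share a slice. It also shows that $t(D')$ is the same word with each $\sigma_i$ replaced by $\sigma_{\pi(i)}$, and that $\overline{D'}$ is a $\pi$-shuffle of $\overline D$. Hence $\pK(D')=\pK(D)$ and $\rho(D')=\pi\rho(D)$, while \eqref{detour} gives $t(D')=\pi\,t(D)\,\pi^{-1}$ in $\VB_n$. So $u(D')=\pi\,u(D)$.
\end{proof}

\section{Injectivity}\label{inj}

We will correct $u$ so that it becomes invariant under cancellation. This takes two observations. The first is that cancellations commute.

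\begin{lemma}\label{square}
If $e$ and $f$ are distinct and cancellable in $D$, then either $D/e=D/f$ or $(D/e)/f=(D/f)/e$.
\end{lemma}

\begin{proof}
If $e$ and $f$ have no common foot, the two cancellations take place in disjoint discs, and so they commute. Otherwise one is an arch and the other a link. They do not share both feet, since there are no closed curves. So they form a zigzag through three consecutive feet, and either cancellation replaces it by a single passage through the floor.
\end{proof}

The second is that one order of the blocks displays every possible cancellation.

\begin{lemma}\label{order}
Each set $\pK=\pK(D)$ contains a picture $E^*$ with the following property. If $e$ is cancellable in some $E\in\pK$, then it is cancellable in $E^*$, and for some $\pi\in S_n$ the pictures $E^*$ and $E^*/e$ are $\pi$-shuffles of $E$ and $E/e$ respectively.
\end{lemma}

\begin{proof}
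For distinct blocks $A$ and $B$, draw an arrow $A\to B$ if the last foot of $A$ is linked to the first foot of $B$. A foot lies on just one link, so at most one arrow leaves each block and at most one enters it. There is no directed cycle, since the outer arcs of its blocks and the links between them would form a curve with no base point. The arrows therefore form disjoint directed paths. Order the blocks path by path to obtain $E^*$. Then $B$ immediately follows $A$ in $E^*$ whenever $A\to B$.

Let $e$ be cancellable in $E$. Draw $E$ with a wall between every two consecutive blocks. If one of these walls separates the feet of $e$, remove it; the blocks $A,B$ on its left and right then satisfy $A\to B$. In either case $E^*$ is a shuffle of the resulting slices. The cancellation of $e$ takes place inside one slice, so it commutes with this shuffle.
\end{proof}

\begin{theorem}\label{w}
There is a function $w$ from pictures to $\VB_n$ such that $w(I_n)=1$ and
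\begin{enumerate}
\item $w(\beta D)=\beta\,w(D)$ for $\beta\in\pB_n$;
\item $w(D')=\pi\,w(D)$ if $D'$ is a $\pi$-shuffle of $D$;
\item $w(D/e)=w(D)$ if $e$ is cancellable in $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We put $w(D)=u(D)\,v(\pK(D))$ for suitable elements $v(\pK)\in\VB_n$. However these are chosen, (1) and (2) hold by Lemma \ref{u}. We choose them by induction on the number of feet so that (3) holds too.

Fix $\pK$, and suppose that $w$ is defined and satisfies (3) for all pictures with fewer feet. Take $E^*$ as in Lemma \ref{order}. If nothing is cancellable in $E^*$, put $v(\pK)=1$. This case includes $\pK(I_n)$, so $w(I_n)=u(I_n)=1$. Otherwise, by Lemma \ref{square} and the inductive hypothesis, $w(E^*/e)$ has the same value for every cancellable $e$. Choose $v(\pK)$ so that $w(E^*)$ equals this value.

Now let $\pK(D)=\pK$ and let $e$ be cancellable in $D$. Write $D=\beta E$ with $\beta=t(D)$ and $E=\overline D$. Then $e$ is cancellable in $E$, and hence in $E^*$. With $\pi$ as in Lemma \ref{order}, properties (1) and (2) and equation \eqref{commute} give
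\[
w(D/e)=\beta\,w(E/e)=\beta\pi^{-1}w(E^*/e)=\beta\pi^{-1}w(E^*)=\beta\,w(E)=w(D).\qedhere
\]
\end{proof}

Chterental's theorem \cite[Theorem 4.12]{C1} follows at once.

\begin{theorem}\label{main}
The action of $\VB_n$ on $\VCD_n$ is free. In particular $\beta\cdot I_n=I_n$ only if $\beta=1$, and the map $\beta\mapsto\beta\cdot I_n$ is injective, with left inverse $w$.
\end{theorem}

\begin{proof}
By Theorem \ref{w}(3), $w$ is defined on $\VCD_n$. The identity $w(\beta\cdot D)=\beta\,w(D)$ holds for braids by (1), and for permutations by (2) applied to a cut picture. So it holds for all $\beta\in\VB_n$. If $\beta\cdot D=D$, then $\beta\,w(D)=w(D)$ and $\beta=1$. Finally $w(\beta\cdot I_n)=\beta\,w(I_n)=\beta$.
\end{proof}

\section{The map $w$ and the word problem}\label{word}

The proof shows how to compute $w$. Make the tethers vertical, reorder the blocks, cancel, and repeat, recording the braids and permutations used.

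\begin{example}
In the picture $D$ of Example \ref{ex}, the link $c_2c_3$ gives an arrow from the third block to the first. After reordering and cancelling it, the tether with foot $c_1$ passes over the second puncture, which contributes $\sigma_2$. The link $b_2b_3$ is then treated in the same way. In $\VCD_3$ we get
\begin{align*}
D&=\tau_1\tau_2\cdot\big[(b_1a_1b_2)\,(c_1b_3c_2)\,c_3\big]\\
&=\tau_1\tau_2\sigma_2\cdot\big[(b_1a_1b_2)\,c_1\,b_3\big]
=\tau_1\tau_2\sigma_2\tau_2\cdot\big[(b_1a_1b_2)\,b_3\,c_1\big]\\
&=\tau_1\tau_2\sigma_2\tau_2\sigma_1\cdot\big[b_1\,a_1\,c_1\big]
=\tau_1\tau_2\sigma_2\tau_2\sigma_1\tau_1\cdot I_3 .
\end{align*}
This is the virtual braid found for the same diagram in \cite[Example 5.2]{C1}.
\end{example}

\begin{corollary}[\cite{GP,C1}]
The word problem in $\VB_n$ is solvable.
\end{corollary}

\begin{proof}
Given a word for $\beta$, we can draw $\beta\cdot I_n$ piecewise linearly, one letter at a time, and read off a vcd. Apply $T$- and $B$-moves that delete points until none is possible. Two such moves commute unless their arcs share a point. In that case the arcs run through three consecutive upper points, and either move reduces these to one point, a $T$-move being followed by a second $T$-move. By induction on the number of points, as in \cite{N}, each equivalence class contains just one vcd that admits no such move, up to relabelling. By Theorem \ref{main}, $\beta=1$ exactly when the vcd we reach is $I_n$.
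\end{proof}

A polynomial time version of this algorithm is given in \cite{C2}.

\begin{thebibliography}{BDV}

\bibitem[A]{A}
E. Artin, \textit{Theory of braids}, Ann. of Math. (2) 48 (1947), 101--126.

\bibitem[BDV]{BDV}
D. Bar-Natan, Z. Dancso and R. van der Veen, \textit{Over then under tangles}, arXiv:2007.09828.

\bibitem[BCP]{BCP}
P. Bellingeri, B. A. Cisneros de la Cruz and L. Paris, \textit{A simple solution to the word problem for virtual braid groups}, Pacific J. Math. 283 (2016), 271--287.

\bibitem[C1]{C1}
O. Chterental, \textit{Virtual braids and virtual curve diagrams}, J. Knot Theory Ramifications 24 (2015), no. 13; arXiv:1411.6313.

\bibitem[C2]{C2}
O. Chterental, \textit{Distinguishing virtual braids in polynomial time}, arXiv:1706.01273.

\bibitem[FM]{FM}
B. Farb and D. Margalit, \textit{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[GP]{GP}
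E. Godelle and L. Paris, \textit{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012), 1339--1364.

\bibitem[Ka]{Ka}
L. H. Kauffman, \textit{Virtual knot theory}, European J. Combin. 20 (1999), 663--690.

\bibitem[N]{N}
M. H. A. Newman, \textit{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. (2) 43 (1942), 223--243.

\end{thebibliography}

\end{document}
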